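\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\BT}{\mathbb T}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BH}{\mathbb H}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\pX}{\partial X}
\newcommand{\tX}{\tilde X}
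\newcommand{\cyl}{\mathrm{cyl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Virtually abelian Chern-Simons theory]{Chern-Simons theory for compact groups with abelian identity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Chern-Simons theory as a unitary $2+1$ dimensional topological quantum field theory for every compact Lie group whose identity component is a torus and for every nondegenerate level, on oriented or on spin manifolds. The Hilbert spaces come from geometric quantization. The invariant of a closed 3-manifold is given exactly by the semiclassical formula, in which the Chern-Simons invariant, the Reidemeister torsion and the Atiyah-Patodi-Singer rho invariant appear. This extends the constructions of Manoliu for the circle, of Galviz for tori, and of Freed and Quinn for finite groups.
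\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:intro}

Witten \cite{Wi} proposed that quantizing the Chern-Simons functional yields a topological quantum field theory (TQFT) in the sense of Atiyah \cite{A}. Dijkgraaf and Witten \cite{DW} showed that the classical theory makes sense for any compact Lie group $G$, connected or not. Its level is a class in $H^4(BG;\BZ)$, and further levels exist on spin manifolds. A quantum theory is expected whenever the level is nondegenerate; see \cite[\S1]{FT} for a recent formulation.

For finite groups the TQFT was built from flat connections by Freed and Quinn \cite{FQ}. For the circle at even level it was built by Manoliu \cite{M1}, using real polarizations \cite{M2} and the extended manifolds of Walker \cite{Wa}. Galviz carried her construction over to tori with an even lattice \cite{G1} and compared it with the Reshetikhin-Turaev theory \cite{G2}. Toral theories are also studied in \cite{BM}, where odd lattices are allowed, in \cite{St}, and in \cite{FHLT}, where they are extended down to points. For disconnected groups of positive dimension, such as $O(2)$, Moore and Seiberg \cite{MS} predicted a relation with orbifold conformal field theories, and such orbifolds do give modular categories \cite{Mu}. We know of no earlier construction of a TQFT from a general group of this kind and a general level.

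In this paper $G$ is any compact Lie group whose identity component is a torus $\BT=\ft/\La$. We put $\Ga=G/\BT$. The extension need not split and $\Ga$ may act on $\BT$ in any way. A level $z$, oriented or spin, has an underlying $\Ga$-invariant symmetric form $K$ on $\ft$, integral on $\La$. We assume only that $K$ is nondegenerate, and we write $\sigma$ for its signature and $\det K$ for its determinant in a basis of $\La$. Our main result, Theorem \ref{t:main}, associates to these data a unitary TQFT on Walker's extended manifolds. Its value on a closed 3-manifold $X$ of weight zero is
\begin{equation} \label{e:Z}
Z(X)=\sum_{[\rho]}\frac{e^{\pi i\delta(X,\rho)/4}}{|\Aut\rho|}\int_{\CM_{X,\rho}} z(\Th)\,\frac{T_{X,\rho}^{1/2}}{\vol H^0(X;\BT_\rho)}\,.
\end{equation}
Here $\rho$ runs over the principal $\Ga$-bundles on $X$, and $\CM_{X,\rho}$ is the moduli space of flat $G$-connections lifting $\rho$. The number $z(\Th)$ is the exponentiated Chern-Simons invariant, $T_{X,\rho}$ is the Reidemeister torsion of the adjoint bundle, and $\delta(X,\rho)$ is the rho invariant \cite{APS} of that bundle. Thus the semiclassical formula of \cite[\S2]{Wi} is the exact partition function of a TQFT for all these groups.

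We quantize separately over each $\rho$, following the plan of \cite{M1}, and then sum over $\rho$ as in \cite{FQ}. Two difficulties arise which are absent for tori. First, the moduli space of a surface is now disconnected, its components need not have a preferred origin, and stabilizers may act nontrivially on the Chern-Simons line. We deal with this by working with torsors and Haar probability measures throughout.

Second, the projective anomaly over $\rho$ is a Maslov index in cohomology twisted by $\rho$. It varies with $\rho$, so the theories over the various $\rho$ cannot be added. We correct each of them by a line constructed from the rho invariant. After this all the anomalies equal $\sigma$ times the ordinary Maslov index. This is the origin of the phase in (\ref{e:Z}).

One would like to have the TQFT for all compact Lie groups. We do not achieve this. When the identity component is nonabelian the semiclassical formula is at best asymptotic and our method does not apply. Nor do we extend the theory to circles or points. Nondegeneracy of $K$ cannot be omitted from (\ref{e:Z}), which gives $Z(S^3)=|\Ga|^{-1}|\det K|^{-1/2}$.

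Sect.\ref{s:moduli} describes the moduli spaces and their measures. Sects.\ref{s:CS} and \ref{s:line} treat the classical theory. In Sect.\ref{s:quantum} we quantize over a fixed $\rho$ and construct the correcting line. Sect.\ref{s:TQFT} states and proves the main theorem. In Sect.\ref{s:dim} we compute dimensions and compare the case $G=O(2)$ with conformal field theory.

All manifolds are smooth and compact. They are oriented in the \emph{oriented case} and spin in the \emph{spin case}, and boundaries are oriented with the outward normal first. Hermitian products are antilinear in the first variable.

\section{The moduli space of flat $G$-connections} \label{s:moduli}

\subsection{Sectors}

A \emph{sector} on a manifold $M$ is a principal $\Ga$-bundle $\rho$. It determines local systems $\BT_\rho$, $\ft_\rho$ and $\La_\rho$. Until Sect.\ref{s:TQFT} every manifold carries a sector, which we usually omit from the notation. We write
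\[
H^i(M)=H^i(M;\BT_\rho),\qquad h^i(M)=H^i(M;\ft_\rho),
\]
and likewise for pairs. The cellular cochains with coefficients in $\BT_\rho$ form a complex of tori, so $H^i(M)$ is a compact abelian Lie group with Lie algebra $h^i(M)$.

A \emph{connection over $\rho$} is a $G$-bundle $Q$ with a connection $\Th$ and an isomorphism $Q/\BT\cong\rho$. Its adjoint bundle is $\ft_\rho$, and its curvature satisfies $F_{\Th+a}=F_\Th+da$ for $a\in\Omega^1(M;\ft_\rho)$. Let $\CM_M=\CM_{M,\rho}$ be the set of isomorphism classes of flat connections over $\rho$.

For a bordism $X:\Si_0\to\Si_1$ we write $\pX=-\Si_0\sqcup\Si_1$. Whenever we discuss gluing, $X_1:\Si_0\to S$ and $X_2:S\to\Si_2$ are 3-dimensional bordisms and
\begin{equation} \label{e:glue}
X=X_2\circ X_1,\quad \tX=X_1\sqcup X_2,\quad Y=\pX,\quad \partial\tX=Y\sqcup S\sqcup -S .
\end{equation}

\begin{prop} \label{p:moduli}
(i) $\CM_M$ is empty or a torsor for $H^1(M)$, and every connection over $\rho$ has automorphism group $H^0(M)$. Adding closed 1-forms defines an action of $h^1(M)$ on $\CM_M$ whose orbits are the components.

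(ii) The image of $\CM_X\to\CM_{\tX}$ consists of the classes whose two restrictions to $S$ agree. The fibres are the orbits of $H^0(S)$, which acts by changing the gluing isomorphism.
\end{prop}

\begin{proof}
On a good cover, a flat connection over $\rho$ is a lift of the transition functions of $\rho$ to a locally constant $G$-valued cocycle. Two lifts differ by a \v Cech cocycle in $\BT_\rho$, and they are isomorphic over $\rho$ exactly when it is a coboundary. Adding a closed form changes the cocycle by the exponential of its class, up to sign. An automorphism over $\rho$ of any connection is a parallel section of $\BT_\rho$. This proves (i). For (ii), a flat connection on $X$ is a flat connection on $\tX$ together with an isomorphism between its two restrictions to $S$.
\end{proof}

For a closed surface $\Si$ the space $h^1(\Si)$ has the symplectic form $\om(a,b)=\int_\Si K(a\wedge b)$. A Lagrangian subspace is \emph{rational} if it is the Lie algebra of a closed subgroup of $H^1(\Si)$. Such subspaces exist since $K$ is integral. For a 3-manifold $X$ put
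\[
I_X=\im\{H^1(X)\to H^1(\pX)\},\qquad P_X=\Lie I_X .
\]
By Poincar\'e-Lefschetz duality $P_X$ is a rational Lagrangian. For the cylinder $\cyl=[0,1]\times S$ it is the diagonal, denoted $\De$.

\subsection{Haar measures and torsion}

Let $|E|$ be the set of Lebesgue measures on a real vector space $E$. For $E'\subset E$ we identify $|E|$ with the product $|E'|\,|E/E'|$. If $E$ and $E^\vee$ are perfectly paired, $\mu\in|E|$ and $\mu^\vee\in|E^\vee|$, let $\langle\mu,\mu^\vee\rangle$ be the product of the volumes of two dual bases. This number is multiplicative in dual short exact sequences. The Liouville measure $\lambda$ of a symplectic space satisfies $\langle\lambda,\lambda\rangle=1$.

For a compact abelian Lie group $H$, let $\mu H\in|\Lie H|$ be the density of its Haar probability measure. If $H$ is finite this is the number $1/|H|$. In an exact sequence of such groups the alternating product of the $\mu H$ equals $1$. Applied to the cochain complex, this shows that the Reidemeister torsion of $\ft_\rho$, for the volume on $\ft$ defined by $K$, is
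\[
T_M=|\det K|^{-\chi(M)/2}\prod_i\big(\mu H^i(M)\big)^{(-1)^{i+1}} .
\]

\begin{lem} \label{l:surface}
For a closed surface $\Si$,
\[
\langle\mu H^1(\Si),\lambda\rangle=|\det K|^{\chi(\Si)/2}\,\langle\mu H^0(\Si),\mu H^2(\Si)\rangle .
\]
\end{lem}

\begin{proof}
Let $C^\bullet$ and $D^\bullet$ be the $\BT_\rho$-valued cochains of a triangulation and of the dual cell decomposition. Their Lie algebras are dual complexes under $K$. If there are $c_i$ cells of dimension $i$, then $\langle\mu C^i,\mu D^{2-i}\rangle=|\det K|^{-c_i}$. Passing to cohomology in the alternating product gives
\[
\langle\mu H^1,\mu H^1\rangle\,\langle\mu H^0,\mu H^2\rangle^{-2}=|\det K|^{\chi(\Si)} .
\]
Finally $\langle\mu H^1,\mu H^1\rangle=\langle\mu H^1,\lambda\rangle^2$.
\end{proof}

For a 3-manifold $X$ define $N_X>0$ by
\begin{equation} \label{e:N}
N_X^2=|\det K|^{-\chi(X)/2}\,
\frac{\langle\mu H^0(X,\pX),\mu H^3(X)\rangle}{\langle\mu H^1(X,\pX),\mu H^2(X)\rangle}\,.
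\end{equation}
If $X$ is closed, then under Poincar\'e duality
\begin{equation} \label{e:sqrt}
T_X^{1/2}=N_X\;\mu H^1(X)/\mu H^0(X).
\end{equation}
The integral in (\ref{e:Z}) is therefore $N_X$ times the mean value of $z$ on $\CM_X$, and it is zero if $\CM_X$ is empty.

\subsection{The gluing of measures}

Let $P_1,P_2$ be Lagrangians and $P_{12}=P_1\cap P_2$. Then $\om$ pairs $P_1/P_{12}$ perfectly with $P_2/P_{12}$. For $\mu_i\in|P_i|$ put
\[
\mu_1*\mu_2=\langle\mu_1/\nu,\mu_2/\nu\rangle^{1/2}\,\nu\ \in|P_{12}| ,
\]
which does not depend on the choice of $\nu\in|P_{12}|$. This is the usual pairing of the half-densities $\mu_1^{1/2}$ and $\mu_2^{1/2}$.

\begin{lem} \label{l:measure}
In the situation (\ref{e:glue}) let $R$ be the image of $H^1(X)$ in $H^1(\partial\tX)$, and let $\lambda\in|\De|$ be the Liouville measure of $h^1(S)$. Then $\Lie R=P_{\tX}\cap(P_X\oplus\De)$ and
\[
N_{\tX}\cdot\big(\mu I_{\tX}*(\mu I_X\,\lambda)\big)=N_X\,\mu R .
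\]
\end{lem}

\begin{proof}
Let $j:H^1(\tX)\to H^1(S)$ be the difference of the two restrictions and $C$ its cokernel. Let $B$ be the image of $H^1(X,Y)\to H^1(S)$. By the Mayer-Vietoris sequence, $R$ consists of the elements of $I_{\tX}$ whose two $S$-components agree. This gives the first claim and $I_{\tX}/R\cong\im j$. We also have an exact sequence $0\to B\to R\to I_X\to0$.

The two quotients by $\Lie R$ are thus $\Lie\im j$ and $h^1(S)/\Lie B$. They are paired by the symplectic form of $S$, so $\Lie B$ is dual to $\Lie C$. Their measures are $\mu H^1(S)/\mu C$ and $\lambda/\mu B$. Taking $\nu=\mu R$ we find
\begin{equation} \label{e:star}
\left(\frac{\mu I_{\tX}*(\mu I_X\,\lambda)}{\mu R}\right)^{2}
=\frac{\langle\mu H^1(S),\lambda\rangle}{\langle\mu B,\mu C\rangle}\,.
\end{equation}
The Mayer-Vietoris sequence and the sequence of the triple $(X,Y\sqcup S,Y)$ give exact sequences of compact groups
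\begin{gather*}
0\to C\to H^2(X)\to H^2(\tX)\to H^2(S)\to H^3(X)\to H^3(\tX)\to0,\\
0\leftarrow B\leftarrow H^1(X,Y)\leftarrow H^1(\tX,\partial)\leftarrow H^0(S)\leftarrow H^0(X,Y)\leftarrow H^0(\tX,\partial)\leftarrow0 .
\end{gather*}
Their Lie algebra sequences are Poincar\'e dual up to signs. Hence the alternating product of the six pairings of Haar densities is $1$. Since $\chi(\tX)=\chi(X)+\chi(S)$, this says that
\[
\frac{N_X^2}{N_{\tX}^2}=|\det K|^{\chi(S)/2}\,\frac{\langle\mu H^0(S),\mu H^2(S)\rangle}{\langle\mu B,\mu C\rangle}\,.
\]
By Lemma \ref{l:surface} this equals (\ref{e:star}).
\end{proof}

\section{The Chern-Simons functional} \label{s:CS}

For a $G$-connection on a 4-manifold $W$ put $c(W,\Th)=\int_WK(F_\Th\wedge F_\Th)$.

\begin{defi} \label{d:level}
A \emph{level} with form $K$ is a $U(1)$-valued isomorphism invariant $z$ of closed 3-manifolds with $G$-connection. It is required to be multiplicative under disjoint union and to satisfy $z(\partial W,\Th)=e^{\pi i\,c(W,\Th)}$.
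\end{defi}

In the oriented case every class in $H^4(BG;\BZ)$ with real image $\frac12K$ defines a level, through its differential character \cite{CS,DW}. In either case $K$ admits a level as soon as $c(W,\Th)$ is an even integer for all closed $W$. Indeed the formula then defines $z$ consistently on boundaries, and $z$ extends because $U(1)$ is divisible. In particular every integral form on a torus admits a spin level. Conversely $W=S^2\times S^2$ shows that the form of a level is integral.

Consider the category of closed surfaces with $G$-connection and bordisms with $G$-connection, the latter being products near the boundary. The reverse $X^\dagger$ of a bordism is given the structure for which $[0,1]\times X$ is a bordism rel boundary from $X^\dagger\circ X$ to a cylinder. The following statement is known; the oriented case is worked out in \cite{F}. We recall a short argument which covers both cases.

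\begin{prop} \label{p:classical}
A level determines, up to isomorphism, a symmetric monoidal functor $(\Si,\eta)\mapsto\CL_\eta$, $(X,\Th)\mapsto e(\Th)$ to $\BZ/2$-graded hermitian lines and even isometries, such that $e=z$ on closed manifolds and
\begin{equation} \label{e:var}
e(\Th')=e^{\pi i\,c(W,\Xi)}\,e(\Th)
\end{equation}
whenever $(W,\Xi)$ is a bordism rel boundary from $(X,\Th)$ to $(X',\Th')$. One has $e(\Th^\dagger)=e(\Th)^{-1}$. In the oriented case all the lines are even.
\end{prop}

\begin{proof}
Form a symmetric monoidal category with the same objects. Its morphisms are the triples $(X,\Th,u)$ with $u\in U(1)$, modulo $(X',\Th',u)\sim(X,\Th,ue^{\pi i\,c(W,\Xi)})$. The number $c$ vanishes for a connection pulled back from a 3-manifold. Hence composition is well defined and $X^\dagger$ is inverse to $X$. Objects have duals, so this category is a Picard groupoid.

By Definition \ref{d:level}, $(X,\Th,u)\mapsto u\,z(X,\Th)$ is a character of the automorphism group of the unit object. Now graded hermitian lines model the connective cover of the suspended Pontryagin dual of the sphere spectrum. That is, symmetric monoidal functors from a Picard groupoid to graded hermitian lines correspond, up to isomorphism, to characters of the automorphism group of its unit \cite[App.~B]{HS}, \cite[\S5]{FH}. This gives the functor. The parity of $\CL_\eta$ is the trace of its identity, namely $z(S^1\times\Si,\eta)$. In the oriented case $D^2\times\Si$ shows that this is $1$.
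\end{proof}

\section{The prequantum line bundle} \label{s:line}

\subsection{The line bundle}

Isomorphisms of surfaces with connection act on the lines $\CL_\eta$ through mapping cylinders. In particular $H^0(\Si)$ acts on $\CL_\eta$ by a character $\gamma_\eta$. For $a\in\Omega^1(\Si;\ft_\rho)$ let $U_a:\CL_\eta\to\CL_{\eta+a}$ be the value of $e$ on the cylinder with connection $\eta+\beta a$. Here $\beta$ is a function on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The maps $U_a$ commute with isomorphisms over $\rho$.

\begin{lem} \label{l:U}
Let the connections be flat and the 1-forms $a,b$ closed.

(i) $U_aU_b=e^{\pi i\om(a,b)}U_{a+b}$.

(ii) $U_{df}$ is induced by an isomorphism $\eta\cong\eta+df$ over $\rho$.

(iii) On a bordism $X:\Si_0\to\Si_1$ one has $e(\Th+a)\,U_{a|\Si_0}=U_{a|\Si_1}\,e(\Th)$.
\end{lem}

\begin{proof}
Each statement is a case of (\ref{e:var}). For (i) let $D$ be the triangle with vertices $(0,0),(1,0),(1,1)$, and put the connection $\eta+sa+tb$ on $D\times\Si$. Its curvature is $ds\wedge a+dt\wedge b$, so
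\begin{equation} \label{e:triangle}
c(D\times\Si)=-\om(a,b).
\end{equation}
Thus $U_bU_a=e^{-\pi i\om(a,b)}U_{a+b}$. For (ii), the gauge transformation $\exp(\beta f)$ relates $\eta+\beta\,df$ to $\eta-f\,d\beta$. The family $\eta-sf\,d\beta$ joins the latter to the product connection, and its curvature $-d(sf)\wedge d\beta$ has square zero. For (iii) use $\Th+\beta a$ on $[0,1]\times X$, whose curvature $d\beta\wedge a$ also has square zero.
\end{proof}

The character $\gamma_\eta$ is constant on each component of $\CM_\Si$, since $U_a$ commutes with automorphisms. Let $\CM'_\Si$ be the union of the components on which it is trivial. There the lines descend to a hermitian line bundle $\CL_\Si$. By the lemma, the action of $v\in h^1(\Si)$ on $\CM'_\Si$ lifts to isometries $U_v$ satisfying (i). They provide the local trivializations of $\CL_\Si$, and they are the parallel transports of a prequantum connection for $\om$. The parity of $\CL_\Si$ is constant on components.

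To $-\Si$ we attach the same moduli space, with the form $-\om$ and the conjugate line bundle. Gradings will play no role until Sect.\ref{s:TQFT}, and we identify $\mathrm{Hom}(E_0,E_1)$ with $\overline{E_0}\otimes E_1$ for hermitian spaces. Thus $e(\Th)\in\CL_{\partial\Th}$.

\subsection{The Chern-Simons section}

The image of $\CM_X\to\CM_{\pX}$ is empty or an orbit of $I_X$, and the fibres are torsors for a compact group. For $y\in\CM'_{\pX}$ in this image, let $s_X(y)$ be the mean value of $e(\Th)$ over the fibre at $y$. Put $s_X=0$ elsewhere. By Lemma \ref{l:U}(iii), $e(\Th)$ depends smoothly on $\Th\in\CM_X$, and $s_X$ is invariant under $U_v$ for $v\in P_X$.

\section{The quantum theory} \label{s:quantum}

\subsection{The Hilbert space}

Put $V=h^1(\Si)$ and let $P\subset V$ be a rational Lagrangian. Its orbits in $\CM'_\Si$, the \emph{leaves}, are compact tori, and $l\mapsto U_l$ is an action of $P$ on $\CL_\Si$. A leaf is \emph{Bohr-Sommerfeld} if it carries a nonzero invariant section. Let $\mathcal S_P$ be the direct sum over all leaves of the spaces of invariant sections, and put $\CH(\Si,P)=\mathcal S_P\otimes|P|^{1/2}$. The Blattner-Kostant-Sternberg pairing is
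\begin{equation} \label{e:BKS}
\big\langle s_2\otimes\mu_2^{1/2},\,F_{P_2P_1}(s_1\otimes\mu_1^{1/2})\big\rangle=\int(s_2,s_1)\;d(\mu_1*\mu_2).
\end{equation}
The integral is over the intersection of the supports, a finite union of $P_{12}$-orbits. For $P_1=P_2$ we take $F_{PP}=1$, and (\ref{e:BKS}) defines the inner product. In general it defines $F_{P_2P_1}:\CH(\Si,P_1)\to\CH(\Si,P_2)$.

The Maslov-Kashiwara index $\tau(P_1,P_2,P_3)$ is the signature of the quadratic form $\om(a_2,a_1)$ on the space of triples $a_i\in P_i$ with $a_1+a_2+a_3=0$. It is an antisymmetric cocycle, additive under direct sums, and it changes sign with $\om$ \cite{LV,CLM}.

The next result is due to Manoliu \cite{M2} for multiples of a unimodular form. We need it for arbitrary lattices and line bundles, and we derive it from theta series in the manner of \cite{LV}. A similar splitting of the $L^2$ theory occurs in \cite{FHLT}.

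\begin{prop} \label{p:BKS}
The dimension of $\CH(\Si,P)$ is the Liouville volume of $\CM'_\Si$. The operators $F$ are unitary and
\[
F_{P_3P_2}F_{P_2P_1}=e^{\pi i\tau(P_1,P_2,P_3)/4}\,F_{P_3P_1}.
\]
\end{prop}

\begin{proof}
Let $V_\BZ$ be the kernel of $V\to H^1(\Si)$. The group $P\cap V_\BZ$ acts on the fibre at $x$ by a character $c_x$, and $c_{x+v}(l)=e^{2\pi i\om(l,v)}c_x(l)$. The $v\in V/P$ with $c_{x+v}=1$ therefore form a coset of the lattice dual to $P\cap V_\BZ$. The number of Bohr-Sommerfeld leaves in a component is the index of the image of $V_\BZ$ in this lattice. That index is the Liouville volume of the component.

Let $\mu_P\in|P|$ give each leaf volume $1$. Let $\BH_P$ be the space of functions $\phi$ on $V$ with $\phi(v+l)=e^{\pi i\om(v,l)}\phi(v)$ for $l\in P$, square integrable on $V/P$ for the measure $\lambda/\mu_P$. An element $w\in V$ acts on it by $\phi\mapsto e^{\pi i\om(w,\cdot)}\phi(\cdot-w)$. Put $\nu=\mu_{P_1}*\mu_{P_2}$. By \cite[\S\S1.4--1.6]{LV} there are unitary intertwiners $\CF_{21}:\BH_{P_1}\to\BH_{P_2}$ such that, for Schwartz $\phi$,
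\[
(\CF_{21}\phi)(0)=\int_{P_2/P_{12}}\phi\;d(\mu_{P_2}/\nu),\qquad
\CF_{32}\CF_{21}=e^{-\pi i\tau(P_1,P_2,P_3)/4}\CF_{31}.
\]
The sign in our conventions can be read off from the lines through $e_1,e_2,e_1+e_2$ in a plane with $\om(e_1,e_2)=1$. There $\tau=-1$ and the factor is $\int e^{\pi it^2}dt=e^{\pi i/4}$.

For a unit invariant section $s$ on a leaf $\ell$ define $B_s:\BH_P\to L^2(\CM'_\Si;\CL_\Si)$ by
\[
(B_s\phi)(y)=\sum_{v\in V/P,\ y-v\in\ell}\phi(v)\,U_vs(y-v).
\]
By Lemma \ref{l:U}(i) it is well defined and intertwines the actions of $V$. Its adjoint is
\[
(B_s^*f)(v)=\int_\ell\big(U_vs(x),f(x+v)\big)\,d\mu_P(x).
\]
Choose one such $s$ on each Bohr-Sommerfeld leaf $\ell$. On any leaf $\ell'$, the sections $U_vs$ with $\ell+v=\ell'$ run through the eigensections of $P$, each once up to a phase. So they form an orthonormal basis of the $L^2$ sections over $\ell'$. Integrating Parseval's identity over the space of leaves, we see that $s\otimes\mu_P^{1/2}\otimes\phi\mapsto B_s\phi$ is a unitary isomorphism
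\[
B_P:\CH(\Si,P)\otimes\BH_P\longrightarrow L^2(\CM'_\Si;\CL_\Si).
\]

Now let $s_i$ be a unit invariant section on a leaf $\ell_i$ of $P_i$. For Schwartz $\phi$,
\[
(B_{s_2}^*B_{s_1}\phi)(0)=\int_{\ell_2}\ \sum_{v\in V/P_1,\ y-v\in\ell_1}\phi(v)\,\big(s_2(y),U_vs_1(y-v)\big)\,d\mu_{P_2}(y).
\]
Translating $y$ by $l\in P_{12}$ multiplies the term indexed by $v$ by $e^{2\pi i\om(v,l)}$. So only the terms with $v\in(P_1+P_2)/P_1\cong P_2/P_{12}$ survive the integration. For $v\in P_2$ the point $x=y-v$ lies in $\ell_1\cap\ell_2$, and $s_2(y)=U_vs_2(x)$. In the variables $(x,v)$ the integral becomes
\[
\int_{\ell_1\cap\ell_2}(s_2,s_1)\,d\nu\ \cdot\int_{P_2/P_{12}}\phi\;d(\mu_{P_2}/\nu).
\]
All the operators commute with $V$, so this proves $B_{P_2}^{-1}B_{P_1}=F_{P_2P_1}\otimes\CF_{21}$. Unitarity and the composition law follow from those of $\CF$.
\end{proof}

\subsection{The vector}

To a bordism $X$ we associate
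\[
Z_X=N_X\;s_X\otimes(\mu I_X)^{1/2}\ \in\CH(\pX,P_X).
\]
The spaces $\CH$, the operators $F$ and the vectors $Z_X$ are natural under isomorphisms and multiplicative under disjoint union. They pass to their conjugates when the orientation is reversed. In particular $Z_{X^\dagger}=\overline{Z_X}$.

\begin{prop} \label{p:glue}
(a) $F_{P\oplus P,\De}\,Z_{\cyl}$ is the identity operator of $\CH(S,P)$.

(b) In the situation (\ref{e:glue}), for every $\psi\in\CH(Y,P_X)$,
\[
\big\langle\psi\otimes Z_{\cyl},\,F_{P_X\oplus\De,\,P_{\tX}}Z_{\tX}\big\rangle=\langle\psi,Z_X\rangle .
\]
\end{prop}

\begin{proof}
(a) The section $s_{\cyl}$ is the identity section $\iota$ of $\CL_S\otimes\overline{\CL_S}$ over the diagonal of $\CM'_S$. We have $H^2(\cyl)=H^2(S)$ and $H^1(\cyl,\partial)=H^0(S)$, while $H^3(\cyl)=H^0(\cyl,\partial)=0$. Lemma \ref{l:surface} then gives $N_{\cyl}^2\,\mu H^1(S)=\lambda$. Hence $Z_{\cyl}=\iota\otimes\lambda^{1/2}$. Since $(\mu_P\mu_P)*\lambda=\mu_P$, formula (\ref{e:BKS}) shows that $F_{P\oplus P,\De}Z_{\cyl}$ has the matrix coefficients of the identity.

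(b) Write $\psi=s\otimes(\mu I_X)^{1/2}$. By Proposition \ref{p:moduli}(ii), both sides vanish if $\CM_X$ is empty. Otherwise let $f(\Th)=(s(\partial\Th),e(\Th))$ for $\Th\in\CM_X$, with $f=0$ off the support of $s$. The right side is $N_X$ times the mean value of $f$.

Let $\eta=\Th|_S$. Regluing $\Th$ by $u\in H^0(S)$ multiplies $f(\Th)$ by $\gamma_\eta(u)$. So the classes with $\eta\notin\CM'_S$ contribute zero to the mean. For the other classes, functoriality of $e$ gives $f(\Th)=(s\otimes\iota,e(\tilde\Th))$, where $\tilde\Th$ is the restriction to $\tX$.

On the left side, the intersection of the supports lies in the image of $\CM_X$ in $\CM_{\partial\tX}$. This image is one orbit of the group $R$ of Lemma \ref{l:measure}. Its full preimage in $\CM_{\tX}$ is the image of $\CM_X$, again by Proposition \ref{p:moduli}(ii). Equivariant surjections of torsors preserve Haar probability measures. Hence the left side is the mean value of $f$ multiplied by
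\[
N_{\tX}\cdot\big(\mu I_{\tX}*(\mu I_X\,\lambda)\big)/\mu R .
\]
This factor equals $N_X$ by Lemma \ref{l:measure}.
\end{proof}

\subsection{The signature defect} \label{ss:defect}

In this subsection spin structures are ignored, and auxiliary manifolds carry an orientation and a sector. Put $m=|\Ga|$, and write $mM$ for $m$ disjoint copies of $M$. The oriented bordism groups of $B\Ga$ in degrees $2$ and $3$ are $H_2(\Ga;\BZ)$ and $H_3(\Ga;\BZ)$, and both are killed by $m$.

For a closed 3-manifold $X$ choose $W$ with $\partial W=mX$ and put
\[
\delta(X,\rho)=\frac1m\big(\sigma\sign W-\sign(W;\ft_\rho)\big),
\]
the twisted intersection form being defined by $K$. The bundle $\ft_\rho$ is the orthogonal sum of a positive and a negative definite flat bundle. So the bracket vanishes for closed $W$ by the signature theorem, and $\delta$ is well defined by Novikov additivity. It is the difference of the rho invariants \cite{APS} of the two summands. It is additive and changes sign with the orientation, hence it vanishes on doubles.

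A \emph{polarization} of $\Si$ is a pair $\Pi=(L,P)$ of rational Lagrangians $L\subset H^1(\Si;\BR)$ and $P\subset h^1(\Si)$. A 3-manifold $X$ determines the polarization $\Pi_X=(L_X,P_X)$ of its boundary, where $L_X$ is the image of $H^1(X;\BR)$. We write $\De$ also for $\Pi_{\cyl}$. Define the antisymmetric cocycle
\[
\kappa(\Pi_1,\Pi_2,\Pi_3)=\sigma\,\tau(L_1,L_2,L_3)-\tau(P_1,P_2,P_3).
\]
The next lemma is a form of Wall's theorem \cite{Wl}; analytic versions are in \cite{KL}. We give the proof because the sign matters.

\begin{lem} \label{l:Wall}
Let $H_1,H_2,H_3$ be 3-manifolds with the same boundary $\Si$, and put $H_{ji}=H_i\cup-H_j$. Then
\[
\delta(H_{21})+\delta(H_{32})+\delta(H_{13})=\kappa(\Pi_{H_1},\Pi_{H_2},\Pi_{H_3}).
\]
\end{lem}

\begin{proof}
Take disjoint arcs $J_1,J_2,J_3$ in counterclockwise order on the boundary of a disc $D$. Form $W$ by gluing $J_i\times H_i$ to $D\times\Si$ along $J_i\times\Si$. Then $\partial W=H_{21}\sqcup H_{32}\sqcup H_{13}$.

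Let $a_i\in P_{H_i}$ have sum zero. Represent them by closed forms with sum zero and extend $a_i$ to a closed form on $H_i$. Map $D$ onto the triangle with edge vectors $a_1,a_2,a_3$, so that $J_i$ traverses the $i$-th edge and the remaining arcs go to the vertices. This defines a 1-form on $D\times\Si$. Its differential extends over $J_i\times H_i$ as $d\beta\wedge a_i$, giving a class in $h^2(W,\partial W)$. By (\ref{e:triangle}) the square of this class is $\om(a_2,a_1)$.

These classes span the image of $h^2(W,\partial W)\to h^2(W)$. Indeed, an element of the image vanishes on each $H_i$. By Mayer-Vietoris it comes from a triple $b_i\in h^1(\Si)/P_{H_i}$. Its vanishing on $H_{ji}$ means that the cosets $b_i$ and $b_j$ meet, and three intersection points give the vertices of the triangle. Thus $\sign(W;\ft_\rho)=\tau(P_{H_1},P_{H_2},P_{H_3})$. In the same way $\sign W=\tau(L_{H_1},L_{H_2},L_{H_3})$.
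\end{proof}

A \emph{filling} of $\Si$ is a 3-manifold $H$ with an identification $\partial H=m\Si$. Put $\mathbf e(x)=e^{\pi ix/4m}$. Let $\CE(\Si,\Pi)$ be spanned by unit vectors $[H]$, one for each filling, subject to
\begin{equation} \label{e:rel}
[H_1]=\mathbf e\big(\delta(H_{21})+\kappa(\Pi_{H_1},m\Pi,\Pi_{H_2})\big)\,[H_2].
\end{equation}
The product of these phases around any three fillings is $1$, by Lemma \ref{l:Wall} and the cocycle identity. So $\CE(\Si,\Pi)$ is a hermitian line. Define
\[
E_{\Pi'\Pi}[H]=\mathbf e\big(\kappa(\Pi_H,m\Pi,m\Pi')\big)\,[H],\qquad
\epsilon_X=[mX]\in\CE(\pX,\Pi_X).
\]
By the cocycle identity, $E_{\Pi'\Pi}:\CE(\Si,\Pi)\to\CE(\Si,\Pi')$ respects (\ref{e:rel}), and
\begin{equation} \label{e:E}
E_{\Pi_3\Pi_2}E_{\Pi_2\Pi_1}=e^{\pi i\kappa(\Pi_1,\Pi_2,\Pi_3)/4}E_{\Pi_3\Pi_1}.
\end{equation}
These data are natural under isomorphisms. They are multiplicative under disjoint union by $[H]\otimes[H']\mapsto[H\sqcup H']$, and orientation reversal conjugates them by $\overline{[H]}\mapsto[-H]$. We identify $\CE(\emptyset)$ with $\BC$ by $[\emptyset]=1$. Then $\epsilon_X=e^{\pi i\delta(X,\rho)/4}$ for closed $X$.

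\begin{prop} \label{p:Eglue}
(a) $E_{\Pi\oplus\Pi,\De}\,\epsilon_{\cyl}$ is the identity of $\CE(S,\Pi)$.

(b) In the situation (\ref{e:glue}), $E_{\Pi_X\oplus\De,\,\Pi_{\tX}}\,\epsilon_{\tX}=\epsilon_X\otimes\epsilon_{\cyl}$.
\end{prop}

\begin{proof}
Since $\kappa$ vanishes when two arguments agree, $E_{\Pi,\Pi_M}\epsilon_M=[mM]$ for every 3-manifold $M$.

(a) Let $H$ be a filling of $S$, and apply (\ref{e:rel}) to $m\,\cyl$ and $H\sqcup-H$. The $\delta$ term is that of a double, so it is zero. The term $\kappa(m\De,m\Pi\oplus m\Pi,\Pi_H\oplus\Pi_H)$ is also zero, because exchanging $mS$ and $-mS$ reverses the symplectic forms and preserves all three arguments. Hence $[m\,\cyl]=[H]\otimes\overline{[H]}$.

(b) Apply (\ref{e:rel}) to $m\tX$ and $m(X\sqcup\cyl)$. The closed manifold is the double of $mX$, and the last two arguments of $\kappa$ agree.
\end{proof}

\section{The topological quantum field theory} \label{s:TQFT}

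We use Walker's extended manifolds \cite{Wa}, with the conventions for weights of \cite[\S6]{M1}. Sectors are no longer fixed.

\begin{defi}
An \emph{e-surface} is a closed surface $\Si$ with a rational Lagrangian $L\subset H^1(\Si;\BR)$. An \emph{e-bordism} between e-surfaces is a bordism $X$ with a weight $n\in\BZ/8\BZ$. In the situation (\ref{e:glue}), with Lagrangians $L_Y$ on $Y$ and $L_S$ on $S$, composition is defined by
\begin{equation} \label{e:weight}
(X_2,n_2)\circ(X_1,n_1)=\big(X,\ n_1+n_2+\tau(\tilde L,L_{\tX},L_X\oplus\De)\big),
\end{equation}
where $\tilde L=L_Y\oplus L_S\oplus L_S$. Under disjoint union Lagrangians and weights add.
\end{defi}

This is a symmetric monoidal category. Its identities and symmetries are mapping cylinders of weight zero.

\begin{thm} \label{t:main}
Let $G$ be a compact Lie group with abelian identity component, and let $z$ be an oriented or spin level whose form $K$ is nondegenerate, of signature $\sigma$. There is a symmetric monoidal functor
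\[
(\Si,L)\longmapsto\CH(\Si,L),\qquad (X,n)\longmapsto Z(X,n)
\]
from e-bordisms to finite dimensional Hilbert spaces, $\BZ/2$-graded in the spin case, with the following properties.

\noindent(a) Quantization. For any choice of rational Lagrangians $P_\rho\subset H^1(\Si;\ft_\rho)$,
\[
\CH(\Si,L)\cong\bigoplus_{[\rho]}\big(\CH(\Si,P_\rho)\otimes\CE(\Si,(L,P_\rho))\big)^{\Aut\rho}.
\]
(b) Unitarity. $Z(X^\dagger,-n)$ is the adjoint of $Z(X,n)$.

\noindent(c) Anomaly. $Z(X,n)=e^{-\pi i\sigma n/4}Z(X,0)$.

\noindent(d) Partition function. If $X$ is closed, $Z(X,0)$ is given by (\ref{e:Z}).
\end{thm}

\begin{proof}
\emph{The theory in one sector.} For a surface with a sector and a polarization $\Pi=(L,P)$, consider $\CH(\Si,P)\otimes\CE(\Si,\Pi)$. Put $\BF=F\otimes E$ and $\mathbf Z_X=Z_X\otimes\epsilon_X$. By Proposition \ref{p:BKS} and (\ref{e:E}) the twisted Maslov indices cancel:
\begin{equation} \label{e:FF}
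\BF_{\Pi_3\Pi_2}\BF_{\Pi_2\Pi_1}=e^{\pi i\sigma\tau(L_1,L_2,L_3)/4}\,\BF_{\Pi_3\Pi_1}.
\end{equation}
For fixed $L$, the unitary operators $\BF$ therefore identify the spaces for different $P$ transitively. Call the resulting Hilbert space $\CK(\Si,\rho,L)$. It depends functorially on $(\Si,\rho,L)$, and this defines the action of $\Aut\rho$ in (a).

For an e-bordism with a sector, choose polarizations $\Pi_i=(L_i,P_i)$ of its two ends. Let $\Pi=\Pi_0\oplus\Pi_1$ and define
\[
Z(X,\rho,n)=e^{-\pi i\sigma n/4}\,\BF_{\Pi,\Pi_X}\mathbf Z_X :\ \CK(\Si_0,\rho,L_0)\to\CK(\Si_1,\rho,L_1).
\]
By (\ref{e:FF}) this does not depend on $P_0$ and $P_1$.

\emph{Cylinders.} By Propositions \ref{p:glue}(a) and \ref{p:Eglue}(a), the cylinder of weight zero acts as the identity. By naturality, the mapping cylinder of an isomorphism of e-surfaces with sectors acts by transport of structure.

\emph{Gluing.} In the situation (\ref{e:glue}) put $\tilde\Pi=\Pi_Y\oplus\Pi_S\oplus\Pi_S$ and $\Pi'=\Pi_X\oplus\De$. Let $t=\tau(\tilde L,L_{\tX},L_X\oplus\De)$. By (\ref{e:FF}) and the cyclic symmetry of $\tau$,
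\[
\BF_{\tilde\Pi,\Pi_{\tX}}\mathbf Z_{\tX}
=e^{-\pi i\sigma t/4}\,\big(\BF_{\Pi_Y,\Pi_X}\otimes\BF_{\Pi_S\oplus\Pi_S,\De}\big)\,\BF_{\Pi',\Pi_{\tX}}\mathbf Z_{\tX}.
\]
Composing the two operators amounts to taking the partial inner product of this vector with the identity of $\CK(S,\rho,L_S)$. That identity is $\BF_{\Pi_S\oplus\Pi_S,\De}\mathbf Z_{\cyl}$. Since $\BF$ is unitary, we are left with the partial inner product of $\mathbf Z_{\cyl}$ with $\BF_{\Pi',\Pi_{\tX}}\mathbf Z_{\tX}$. This equals $\mathbf Z_X$ by Propositions \ref{p:glue}(b) and \ref{p:Eglue}(b). Hence
\begin{equation} \label{e:comp}
Z(X_2,\rho,n_2)\,Z(X_1,\rho,n_1)=Z(X,\rho,n_1+n_2+t),
\end{equation}
and the weight is that of (\ref{e:weight}), whatever the sector.

\emph{The sum over sectors.} Let $\CH(\Si,L)$ be the space of families $\psi(\rho)\in\CK(\Si,\rho,L)$ which are invariant under isomorphisms of sectors. Give it the norm $\|\psi\|^2=\sum_{[\rho]}\|\psi(\rho)\|^2/|\Aut\rho|$. It is finite dimensional and satisfies (a). Define $Z(X,n)$ by
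\begin{equation} \label{e:sum}
\langle\psi_1,Z(X,n)\psi_0\rangle=\sum_{[\rho]}\frac{\big\langle\psi_1(\rho|_{\Si_1}),Z(X,\rho,n)\,\psi_0(\rho|_{\Si_0})\big\rangle}{|\Aut\rho|}\,,
\end{equation}
the sum being over sectors on $X$. Equivalently, for a sector $\alpha$ on $\Si_1$,
\[
(Z(X,n)\psi_0)(\alpha)=\sum_{[\rho]}\frac1{|\Aut\rho|}\sum_{\varphi:\,\rho|_{\Si_1}\cong\alpha}\varphi_*\,Z(X,\rho,n)\,\psi_0(\rho|_{\Si_0}).
\]
Cylinders act as the identity. The groupoid of sectors on $X_2\circ X_1$ is equivalent to that of triples $(\rho_1,\rho_2,\varphi)$ with $\varphi:\rho_1|_S\cong\rho_2|_S$. So the sum (\ref{e:sum}) for the composite may be taken over $[\rho_1]$, $[\rho_2]$ and all $\varphi$, with weight $|\Aut\rho_1|^{-1}|\Aut\rho_2|^{-1}$. With (\ref{e:comp}) and the last display, this proves that $Z$ respects composition.

\emph{The remaining properties.} Grade $\CH(\Si,P)$ by the parity of $\CL_\Si$ on each component, and let $\CE$ be even. The operators $F$ preserve components and each $e(\Th)$ is even, so $Z(X,n)$ is even. Every ingredient is multiplicative under disjoint union. The symmetry acts by transport of structure, hence by the symmetry of graded lines in Proposition \ref{p:classical}. Thus the functor is symmetric monoidal.

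Property (b) follows from (\ref{e:sum}), because reversing a bordism conjugates $\mathbf Z_X$ and $\BF$. Property (c) holds by definition. For closed $X$, the number $\mathbf Z_X$ is $e^{\pi i\delta(X,\rho)/4}N_X$ times the mean value of $z$ on $\CM_{X,\rho}$. So (d) follows from (\ref{e:sqrt}) and (\ref{e:sum}).
\end{proof}

\begin{rmk}
If $G$ is finite, then $N_X=1$ and $\CE$ is trivial, and we recover \cite{FQ}. If $G$ is a torus, take $P=L\otimes\ft$. Then $\kappa$ and $\delta$ vanish and $\CE$ is again trivial. The theory of \cite{M1} is the oriented case with $G=U(1)$ and $K=(-k)$. The power of $k$ in (\ref{e:N}) gives the normalization used there.
\end{rmk}

\section{Dimensions and an example} \label{s:dim}

Let $A=\La^*/K\La$. For a torus the Hilbert space in genus $g$ has dimension $|A|^g$ \cite{M1,G1}. This generalizes as follows. A subscript $\rho$ on $A$, $\La$ or $\La^*$ will here denote coinvariants under the holonomy of $\rho$.

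\begin{prop} \label{p:dim}
If $\Si$ is connected of genus $g$, then $\CK(\Si,\rho,L)$ is either zero or of dimension $|A|^{g-1}|A_\rho|$.
\end{prop}

\begin{proof}
Assume that $\CM'_\Si$ is nonempty. We have $H^2(\Si;\La)=\La_\rho$ with twisted coefficients, so the components of $\CM_\Si$ form a torsor for $\Tors\La_\rho$. The character group of $H^0(\Si)$ is $\La^*_\rho$.

Changing the component by $x$ changes the bundle by a connected sum with a $\BT$-bundle on $S^2$, whose degree lifts $x$. Automorphisms over $\rho$ extend over the corresponding bordism. Hence $\gamma_\eta$ is multiplied by the character attached to that bundle on $S^2$. Applying Definition \ref{d:level} to $D^2\times S^2$ shows that this character is $\pm Kx$. So $\CM'_\Si$ is the fraction $1/|K(\Tors\La_\rho)|$ of $\CM_\Si$, where $K$ denotes the map $\La_\rho\to\La^*_\rho$.

Let $q$ be the index of this map modulo torsion. The group $H^2(\Si)$ is connected and $H^0(\Si)$ has $|\Tors\La^*_\rho|$ components. Therefore $\langle\mu H^0,\mu H^2\rangle^{-1}=q\,|\Tors\La^*_\rho|$. By Lemma \ref{l:surface} the volume of $\CM'_\Si$ is
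\[
|A|^{g-1}\,q\,|\Tors\La^*_\rho|\,/\,|K(\Tors\La_\rho)|=|A|^{g-1}|A_\rho| .
\]
Now apply Proposition \ref{p:BKS}.
\end{proof}

\begin{prop} \label{p:O2}
Let $G=O(2)$ with oriented level $kp_1$, $k\ge1$, so that $K=(2k)$. In genus $g$,
\[
\dim\CH(\Si,L)=(4^g+k-1)(2k)^{g-1}+2^{3g-1}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{t:main} the dimension is $|Z(X,0)|$ for $X=S^1\times\Si$. A reflection of $S^1$ preserves each sector up to isomorphism, so $\delta=0$.

By the K\"unneth formula, the torsion in the twisted integral cohomology of $X$ is killed by $2$. Hence every component of $\CM_{X,\rho}$ contains a sum of two real line bundles, with classes $x,y\in H^1(X;\BZ/2)$. For this connection $z=(-1)^{k\langle xy^2,[X]\rangle}$. This is $1$, since $y^2=0$ when $H^2(X;\BZ)$ is torsion free. As $z$ is locally constant by Lemma \ref{l:U}(iii), we get $Z(X,0)=\frac12\sum_{[\rho]}N_{X,\rho}$.

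If $\rho$ is pulled back from $\Si$, then (\ref{e:N}) gives $N_{X,\rho}=\vol H^1(\Si)$. By Lemma \ref{l:surface} this is $(2k)^g$ for the trivial sector and $2(2k)^{g-1}$ for the other $4^g-1$. For the $4^g$ sectors which are nontrivial along $S^1$ we have $H^i(X)=H^i(\Si;\BZ/2)$, so $N_{X,\rho}=2^g$. Adding these contributions gives the formula.
\end{proof}

This is the Verlinde formula for the $\BZ/2$-orbifold of the lattice theory $\sqrt{2k}\,\BZ$. That model has $k+7$ primary fields: four of quantum dimension $1$, $k-1$ of dimension $2$, and four twist fields of dimension $\sqrt k$ \cite{DVVV}.

The phase $\delta$ is visible on lens spaces. Let $X$ bound the disc bundle over $S^2$ with even Euler number $p>0$, and let $\rho$ be the nontrivial sector. Then $H^0(X)=H^2(X)=\BZ/2$ and $H^1(X)=H^3(X)=0$. So $N_X=1$, and there is a single flat connection, with $z=1$. The $G$-signature theorem gives $\delta=1-p/2$ \cite[Lemma 3.1]{CG}. This sector thus contributes
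\[
\tfrac12\,e^{\pi i/4}\,e^{-2\pi ip/16}
\]
to (\ref{e:Z}). It is the contribution of the four twist fields, of weights $\frac1{16},\frac1{16},\frac9{16},\frac9{16}$, to the surgery formula of the orbifold. Both comparisons agree with the prediction of \cite{MS}.

\end{document}
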